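\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\begin{document}

\title{Global Stability of Uniform Shear Flow for the Vlasov--Poisson--Boltzmann System in the Whole Space\\ at Every Shear Rate}
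\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Uniform shear flow is an exact nonequilibrium solution of the Vlasov--Poisson--Boltzmann system in $\R^3$. For cutoff Maxwell molecules with a monotone angular kernel, we prove that it is exponentially stable under small, smooth, integrable perturbations. The shear rate and the plasma frequency are arbitrary, the flow need not be close to a Maxwellian or to a self-similar profile, and no periodicity or neutrality is imposed. If the typical speed grows like $e^{\beta t}$, the electric field decays in $L^2$ at any prescribed rate below $\min\{1,\beta/2\}$, and $\beta/2$ cannot be improved. The result includes the Boltzmann equation, and it extends to self-gravitating gases up to a threshold that is sharp for the linearized field. The proof combines a branching representation of the flow, a subexponential bound for long waves that is uniform in the wave number, and energy estimates based on $L^1$ in velocity.
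\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a rarefied gas that fills $\R^3$ and whose particles interact through collisions and a mean field. Its distribution function $F(t,x,v)\ge0$ solves the Vlasov--Poisson--Boltzmann (VPB) system
\begin{equation}\label{VPB}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF+\nabla_x\phi\cdot\nabla_vF=Q(F,F),\\
&\Delta_x\phi=\kappa\Big(\int_{\R^3}F\,dv-1\Big),\qquad \nabla_x\phi\in L^2(\R^3).
\end{aligned}\right.
\end{equation}
The case $\kappa>0$ is a plasma with plasma frequency $\sqrt\kappa$, the case $\kappa=0$ is the Boltzmann equation, and $\kappa<0$ describes a self-gravitating gas. We write $\omega=\sqrt{\max\{-\kappa,0\}}$.

For Maxwell molecules with unit collision frequency, $Q(f,g)=Q_+(f,g)-f\int g\,dv$, where
\[
\int Q_+(f,g)\psi\,dv=\iiint b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)f(v)g(v_*)\psi(v')\,d\sigma dvdv_*,
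\qquad v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma .
\]
We assume that
\begin{equation}\label{kernel}
b:[-1,1]\to[0,\infty)\ \text{ is Lipschitz and nondecreasing},\qquad \int_{\mathbb S^2}b(e_1\cdot\sigma)\,d\sigma=1 .
\end{equation}
Thus the cross section does not increase with the deflection angle. Isotropic scattering is an example.

Let $\alpha>0$ be the shear rate and let $A$ be the matrix with $Ax=\alpha x_2e_1$, so that $A^2=0$. A uniform shear flow (USF) is a solution of \eqref{VPB} of the form $F=G(t,v-Ax)$, $\phi=0$, where
\begin{equation}\label{USF}
\partial_tG-Av\cdot\nabla_vG=Q(G,G),\qquad G(0)=G_0 .
\end{equation}
We fix any probability density $G_0$ in the Schwartz class with mean zero. Writing
\[
F(t,x,v+Ax)=G(t,v)+h(t,x,v),\qquad \rho=\int h\,dv,\qquad E=\nabla_x\phi=\kappa\nabla_x\Delta_x^{-1}\rho,
\]
we find that \eqref{VPB} is equivalent to
\begin{equation}\label{pert}
(\T+1)h=Kh-\rho G-E\cdot\nabla_vG+\N,\qquad h(0)=h_0,
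\end{equation}
where
\[
\T=\partial_t+(v+Ax)\cdot\nabla_x-Av\cdot\nabla_v,\quad Kh=Q_+(h,G)+Q_+(G,h),\quad \N=Q(h,h)-E\cdot\nabla_vh .
\]

The shear heats the gas. To define the heating exponent, let $z_p$ solve
\begin{equation}\label{zp}
\partial_tz_p+A^T\xi\cdot\nabla_\xi z_p+z_p=\int_{\mathbb S^2}b\Big(\frac{\xi\cdot\sigma}{|\xi|}\Big)\Big[z_p\Big(\frac{\xi+|\xi|\sigma}2\Big)+z_p\Big(\frac{\xi-|\xi|\sigma}2\Big)\Big]d\sigma,\qquad z_p(0,\xi)=|\xi|^p,
\end{equation}
and set
\begin{equation}\label{beta}
\lambda(p)=\lim_{t\to\infty}\frac1t\log\sup_{|\xi|=1}z_p(t,\xi),\qquad \beta=\min_{0<p\le2}\frac{\lambda(p)}p .
\end{equation}
The number $\beta$ depends only on $\alpha$ and $b$, and it is positive (Lemma~\ref{lem-beta}). By Lemma~\ref{lem-G}, the typical speed under $G(t)$ is $e^{\beta t+o(t)}$.

Shear flows of this kind were found by Galkin and Truesdell \cite{Galkin,Truesdell}, and Cercignani \cite{Cercignani} solved the Cauchy problem \eqref{USF}. The book \cite{GS} covers the physical literature. For small $\alpha$, James, Nota and Vel\'azquez \cite{JNV} constructed self-similar solutions, and Bobylev, Nota and Vel\'azquez \cite{BNV} showed that they attract the solutions of \eqref{USF}. Kepka \cite{Kepka} removed the angular cutoff.

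Stability under perturbations that depend on $x$ was proved by Duan and Liu \cite{DL} and by Duan, Liu and Shen \cite{DLS} for the Boltzmann equation. Chang and Zhong \cite{CZ}, whose paper is the starting point of this one, added the Poisson field. These results require a small shear rate, a background close to a Maxwellian, and periodic perturbations. The model in \cite{CZ} also omits the term $Ax\cdot\nabla_x$ from $\T$. In $\R^3$, Liu, Peng and Zou \cite{LPZ} treat the corresponding neutral model for arbitrary shear, but near vacuum.

Periodicity excludes long waves, and these are the dangerous ones. Hydrodynamic calculations and simulations \cite{Lee,Montanero} indicate that USF, held at constant temperature by a thermostat, is unstable to sufficiently long waves at every shear rate. We are not aware of a stability theorem in the literature for USF of positive density in the whole space, even for $\kappa=0$ and small $\alpha$. We prove one here for all $\alpha$.

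\bigskip
\noindent{\bf Notation.}
We write $\br v=(1+|v|^2)^{1/2}$, and $\partial^a$, $a\in\mathbb N^6$, for derivatives in $(x,v)$. The Fourier transform is $\hat h(k,\xi)=\iint e^{-ik\cdot x-i\xi\cdot v}h\,dxdv$, and $\varphi=\hat G$. Matrices carry the operator norm. Constants may depend on $\alpha,\kappa,b,G_0$ and on exponents that have been fixed. In an estimate that involves times in $[0,T]$,
\[
X\lesssim Y\quad\text{means}\quad X\le C_\eps e^{\eps T}Y\ \text{ for every }\eps>0,
\]
where $C_\eps$ is independent of $T$, of these times, of the frequencies and of the solution. If no $T$ is specified, it is the current time $t$. In particular, $\lesssim$ absorbs powers of $1+T$.

\bigskip
The main results are the following.

\begin{theorem}\label{thm1}
Assume \eqref{kernel}. Let $\alpha>0$, $\kappa>-\beta^2/4$, and
\[
0<c<c_0:=\min\{1,\tfrac\beta2-\omega\}.
\]
There exist an integer $N$ and constants $\eps_0,c',C>0$ such that, if $G_0+h_0\ge0$ and
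\[
\mathfrak I_0:=\sum_{|a|\le N+5}\|\br v^2\partial^ah_0\|_{L^1(\R^3\times\R^3)}\le\eps_0,
\]
then \eqref{VPB} has a global solution $F\ge0$ with $F(0,x,v+Ax)=G_0+h_0$, unique in the class of Lemma~\ref{lem-local}. For all $t\ge0$,
\begin{align}
\|\nabla_x\phi(t)\|_{H^3}+\Big\|\int F(t)\,dv-1\Big\|_{H^3}&\le C\mathfrak I_0e^{-ct},\label{est1}\\
\int_{\R^3}\sup_{x\in\R^3}\big|F(t,x,v+Ax)-G(t,v)\big|\,dv&\le C\mathfrak I_0e^{-c't}.\label{est2}
\end{align}
\end{theorem}

\begin{theorem}\label{thm2}
If $\kappa\ne0$ and $\iint h_0\,dxdv\neq0$, the solution in Theorem~\ref{thm1} satisfies
\begin{equation}\label{lower}
\limsup_{t\to\infty}\frac1t\log\|\nabla_x\phi(t)\|_{L^2}\ge\omega-\frac\beta2 .
\end{equation}
For the linearized equation, that is \eqref{pert} with $\N=0$, the bound \eqref{lower} holds for every $\kappa\ne0$ and every Schwartz datum with $\iint h_0\ne0$.
\end{theorem}

\begin{remark}
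(i) The norm in \eqref{est2} is invariant under mass-preserving dilations in $v$, and $G(t)$ has norm one. So \eqref{est2} also holds in self-similar variables. For small $\alpha$, the exponent $\beta$ is the one in \cite{DL,CZ}, and $e^{3\beta t}G(t,e^{\beta t}v)$ converges weakly to a self-similar profile \cite{BNV}. By \eqref{est2} the perturbed solution has the same limit, uniformly in $x$.

\noindent(ii) Near a Maxwellian in $\R^3$, the optimal decay rates for the VPB system are algebraic \cite{DS}. Shear makes the decay exponential. It also suppresses the Jeans instability when $0<\omega<\beta/2$. By Theorem~\ref{thm2}, the linearized field grows exponentially in $L^2$ when $\omega>\beta/2$, and the rate $c_0$ is optimal whenever $\beta/2-\omega\le1$.

\noindent(iii) Assumption \eqref{kernel} is more restrictive than the cutoff assumption of \cite{CZ}, and we need more derivatives. Monotonicity is used only in Lemma~\ref{lem-rot}. Our constants are not uniform as $\alpha\to0$.
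\end{remark}

The mechanism behind the proof is the growth of the mean free path, which is about $e^{\beta t}$. A wave with wave number $k$ is hydrodynamic while $|k|e^{\beta t}\ll1$. Once $|k|e^{\beta t}\gg1$, phase mixing switches off the gain term and the wave is damped at the collision frequency. The passage between the two regimes is short, so an instability there does little harm. The surviving waves occupy a ball of radius $e^{-\beta t}$ in $k$, and the shrinking of this ball gives the decay.

For this to work, long waves must not grow faster than the ball shrinks. The standard energy estimate near a Maxwellian allows a growth rate of order $\alpha$, whereas $\beta=O(\alpha^2)$ for small $\alpha$. We prove that the growth rate is at most $\omega$, for every $\alpha$. The proof uses the moment of order $q$, where $q$ is a minimizer in \eqref{beta}. This moment grows at the same exponential scale as the bulk of $G$, so no self-similar profile is needed. The Coulomb singularity at $k=0$ is removed by subtracting the cold plasma motion.

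Several tools are borrowed. We use Wild's expansion \cite{Wild}, Bobylev's Fourier transform \cite{Bobylev}, and the Fourier metrics of \cite{GTW} in the way they are used in \cite{BNV}. Collisions given by random matrices were studied in \cite{BM}. The ratio $\lambda(p)/p$ is the analogue of the spectral function of \cite{BCG} and of the speed formula for branching random walks \cite{Biggins}, and Lemma~\ref{lem-spread} uses a subsolution argument of KPP type. Lemma~\ref{lem-low} is a two-norm perturbation argument in the spirit of \cite{KL}. Lemma~\ref{lem-Z} recovers a strong norm from a weak one, as in \cite{Guo}, through the smoothing of the gain term \cite{BD}.

Section~\ref{sec2} introduces the branching representation, and Section~\ref{sec3} uses it to estimate $G$. Section~\ref{sec4} treats the linearized equation and Section~\ref{sec5} the nonlinear one. The theorems are proved in Section~\ref{sec6}. The appendices contain the local theory and the proof of Lemma~\ref{lem-rot}.

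\section{Preliminaries}\label{sec2}

We first write the collision rule as a random linear map.

\begin{lemma}\label{lem-rot}
There is a random rotation $O$, with a uniformly distributed axis and an independent angle in $(0,\pi)$, such that $On$ has law $b(n\cdot\sigma)d\sigma$ for every unit vector $n$.
\end{lemma}

The proof is in Appendix~\ref{appB}. Set $P_\pm=(I\pm O)/2$ and $\xi^\pm=P_\pm\xi$. The matrix $P_+$ is invertible, and
\begin{equation}\label{orth}
(v,v_*)\mapsto(v',v_*')=(P_+^Tv+P_-^Tv_*,\ P_-^Tv+P_+^Tv_*)
\end{equation}
is an orthogonal map of $\R^6$. Since $O^T$ has the same law as $O$, the measure $Q_+(f,g)$ is the average over $O$ of the image of $f\otimes g$ under $(v,v_*)\mapsto v'$. Hence
\[
\widehat{Q_+(f,g)}(\xi)=\E\,\hat f(\xi^+)\hat g(\xi^-),
\]
and $Q$ obeys the Leibniz rule in $x$ and $v$. Because $b$ is bounded,
\begin{equation}\label{split}
|\xi^-|^2=\vartheta|\xi|^2,\qquad|\xi^+|^2=(1-\vartheta)|\xi|^2,\qquad \PP(|n\cdot\xi^+|\le\delta|\xi|)\le C\delta\quad(|n|=1,\ \xi\ne0),
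\end{equation}
where $\vartheta\in(0,1)$ has a bounded density that does not depend on $\xi$.

Let $\D=\partial_t+A^T\xi\cdot\nabla_\xi+1$. Equations and inequalities for transport operators are always understood after integration along characteristics. Equation \eqref{USF} becomes
\[
\D\varphi=\Phi:=\E\,\varphi(\xi^+)\varphi(\xi^-).
\]

Define a random finite family $\M_t$ of matrices as follows. Start from $\M_0=\{I\}$. Each member evolves by $\dot M=-A^TM$ and, at rate one, is replaced by $P_+M$ and $P_-M$, with an independent copy of $O$. Put $\Sigma_t=\sum_{M\in\M_t}M^TM$. Splitting does not change this sum, so
\begin{equation}\label{crude}
e^{-2\alpha t}I\le\Sigma_t\le e^{2\alpha t}I .
\end{equation}
Conditioning on the first splitting gives three facts.
\begin{itemize}
\item $G(t)$ is the law of $\sum_{M\in\M_t}M^Tv_M$, where the $v_M$ are independent with law $G_0$.
\item The solution of \eqref{zp} is $z_p(t,\xi)=\E\sum_{M\in\M_t}|M\xi|^p$.
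\item For each $t$, the matrix $\Sigma_t$ has the law at time $t$ of the following \emph{tagged process}. It starts at $I$, evolves by $\dot\Sigma=-A\Sigma-\Sigma A^T$, and jumps at rate one to
\begin{equation}\label{jump}
\Sigma'=P_+^T\Sigma P_++P_-^T\Sigma_*P_-,
\end{equation}
where $\Sigma_*$ is an independent copy of the process at the time of the jump.
\end{itemize}

The function $m_p(t)=\E\sum_{M\in\M_t}\|M\|^p$ is comparable to $\sup_{|\xi|=1}z_p(t,\xi)$. It is submultiplicative in $t$ and log-convex in $p$. Therefore the limit $\lambda(p)$ exists, is convex in $p$, and
\begin{equation}\label{mp}
e^{\lambda(p)t}\le m_p(t)\lesssim e^{\lambda(p)t}.
\end{equation}
By \eqref{split}, $|\lambda(p)-\lambda_0(p)|\le p\alpha$, where $\lambda_0(p)=\E[\vartheta^{p/2}+(1-\vartheta)^{p/2}]-1$. So $\lambda$ is continuous on $[0,\infty)$ and $\lambda(0)=1$.

\begin{lemma}\label{lem-beta}
The minimum in \eqref{beta} is attained at some $q\in(0,2]$, and $\beta>0$. For small $\alpha$ we have $q=2$, so that $2\beta$ is the growth rate of the energy.
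\end{lemma}

\begin{proof}
The minimum is attained because $\lambda(p)/p\to\infty$ as $p\to0$. Let $H(t)=\E\log\det\Sigma_t$, and let $\Sigma_*'$ be given by \eqref{jump} with $\Sigma$ and $\Sigma_*$ exchanged. The shear preserves determinants, so
\[
H'(t)=\frac12\,\E\log\frac{\det\Sigma'\det\Sigma_*'}{\det\Sigma\det\Sigma_*}.
\]
By \eqref{orth}, $\Sigma\oplus\Sigma_*$ is orthogonally conjugate to the matrix with diagonal blocks $\Sigma',\Sigma_*'$ and off-diagonal block $B=P_+^T\Sigma P_-+P_-^T\Sigma_*P_+$. The logarithm above thus equals $-\log\det(I-\Gamma\Gamma^T)\ge\|\Gamma\|^2$, with $\Gamma=\Sigma'^{-1/2}B\Sigma_*'^{-1/2}$. For $S=\Sigma+\Sigma_*$ we have $\|\Sigma'\|,\|\Sigma_*'\|\le\|S\|$ and $B+B^T=(S-O^TSO)/2$. Hence
\[
H'(t)\ge\frac1{32}\E\,J(S),\qquad J(S):=\frac{\E_O\|S-O^TSO\|^2}{\|S\|^2}.
\]
The function $J$ is continuous on nonzero matrices $S\ge0$ and vanishes only on multiples of $I$. Two independent tagged processes have no jump in $[t,t+1]$ with probability $e^{-2}$. Therefore
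\[
H(t+1)-H(t)\ge\frac{e^{-2}}{32}\min_{S\ge0,\ \|S\|=1}\int_0^1J(e^{-\tau A}Se^{-\tau A^T})\,d\tau=:c_* ,
\]
and $c_*>0$ because $\alpha\neq0$. Jensen's inequality gives $m_p(t)\ge\E\|\Sigma_t\|^{p/2}\ge e^{pH(t)/6}$ for $p\le2$, so $\beta\ge c_*/6$.

For small $\alpha$ we have $\lambda(3)\le\lambda_0(3)+3\alpha<0<\lambda(2)$. By convexity $\lambda$ then decreases on $[0,2]$, and $q=2$.
\end{proof}

We fix $q$ from now on, so that $\lambda(q)=q\beta$.

\begin{lemma}\label{lem-comp}
Let $0<p\le2$. Let $z\ge0$ be such that $z/\br\xi^2$ is bounded on $[s,T]\times\R^3$, and put $\bar z(t)=\sup_\xi z(t,\xi)/|\xi|^p$. If
\[
\D z\le\E[z(\xi^+)+z(\xi^-)]+f(t)|\xi|^p
\]
with $f\ge0$, then
\[
\bar z(t)\lesssim e^{\lambda(p)(t-s)}\bar z(s)+\int_s^te^{\lambda(p)(t-\tau)}f(\tau)\,d\tau .
\]
The conclusion also holds if $\bar z$ is bounded and the hypothesis holds, for every $\delta>0$, with $\delta\bar z+C_\delta f$ in place of $f$.
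\end{lemma}

\begin{proof}
Iterating the integral inequality gives $\bar z(t)\le m_p(t-s)\bar z(s)+\int_s^tm_p(t-\tau)f(\tau)d\tau$. Now use \eqref{mp}. In the second case, given $\eps$, choose $\delta$ with $\delta\sup_t m_p(t)e^{-(\lambda(p)+\eps)t}\le\eps$ and apply Gr\"onwall's inequality.
\end{proof}

For $0<p\le2$ we use the H\"older--Zygmund norms
\[
\Delta^2_\zeta f(\xi)=f(\xi+\zeta)+f(\xi-\zeta)-2f(\xi),\quad [f]_p=\sup_{\zeta\ne0}\frac{\|\Delta_\zeta^2f\|_\infty}{|\zeta|^p},\quad |f|_{p,t}=\|f\|_\infty+e^{-p\beta t}[f]_p .
\]
Clearly $[\hat g]_p\le C\int|v|^p|g|\,dv$, and $|f|_{p,t}\le C\|f\|_\infty^{1-p/q}|f|_{q,t}^{p/q}$ for $p\le q$.

\begin{lemma}\label{lem-Zyg}
\begin{enumerate}
\item[\rm(i)] $|f(\xi+\zeta)-f(\xi)|\le C(\|f\|_\infty[f]_p)^{1/2}|\zeta|^{p/2}$.
\item[\rm(ii)] $|\Delta_\zeta^2(fg)-g\Delta_\zeta^2f-f\Delta_\zeta^2g|\le C(\|f\|_\infty[f]_p\|g\|_\infty[g]_p)^{1/2}|\zeta|^p$. Hence $|fg|_{p,t}\le C|f|_{p,t}|g|_{p,t}$.
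\item[\rm(iii)] Let $j=0$ if $p<1$, and $j=\nabla f(0)$ if $1<p<2$. Then $|j|\le Ce^{\beta t}|f|_{p,t}$ and $|f(\xi)-f(0)-j\cdot\xi|\le C|f|_{p,t}|e^{\beta t}\xi|^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing second differences along $\xi+\mathbb N\zeta$ bounds the left side of (i) by $2\|f\|_\infty/m+(m-1)[f]_p|\zeta|^p$ for every integer $m\ge1$. Optimizing in $m$ gives (i). The left side of (ii) is the modulus of $\sum_\pm(f(\xi\pm\zeta)-f(\xi))(g(\xi\pm\zeta)-g(\xi))$, so (ii) follows from (i). After a dilation, (iii) is the classical equivalence of $|\cdot|_{p,0}$ with the H\"older norm of $C^p$ for noninteger $p$; see \cite[Chapter V, \S4]{Stein}.
\end{proof}

\section{Estimates for the Shear Flow}\label{sec3}

The $q$th moment bounds the typical speed from above by $e^{\beta t+o(t)}$. The next lemma is the matching lower bound.

\begin{lemma}\label{lem-spread}
Let $0<\beta'<\beta$.
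\begin{enumerate}
\item[\rm(i)] As $\delta\to0$, $\PP(n\cdot\Sigma_tn\le\delta e^{2\beta't})\to0$ uniformly in $t\ge0$ and $|n|=1$.
\item[\rm(ii)] There is $\delta>0$ such that $\PP(\Sigma_t\ge\delta e^{2\beta't}I)\ge3/4$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1. Growth in every direction.}
By the last bound in \eqref{split}, $\E|M\xi^+|^p\ge C^{-1}\|M\|^p|\xi|^p$ for every fixed matrix $M\neq0$ and all $p\in[0,2]$. Condition on a first splitting in $[0,1]$ and use \eqref{mp}. For $L\ge1$ and $|n|=1$ this gives
\[
\E\sum_{M\in\M_L}|Mn|^p\ge C^{-1}e^{\lambda(p)(L-1)} .
\]
Since $\min_{[0,2]}(\lambda(p)-p\beta')>0$, we can fix $L$ so that the right side is at least $2e^{p\beta'L}$ for all $p\in[0,2]$. We claim that, for some $\delta\in(0,1/2)$,
\begin{equation}\label{Dini}
\E\Big[(1-\delta)^{\#\M_L}\sum_{M\in\M_L}|Mn|^pe^{-\delta(\log|Mn|)^2}\Big]\ge e^{p\beta'L}\qquad(0\le p\le2,\ |n|=1).
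\end{equation}
Indeed, the left side is continuous in $(p,n)$ and increases to $\E\sum|Mn|^p$ as $\delta\downarrow0$. So the claim follows by compactness.

\step{Step 2. A subsolution.}
The function $\psi(t,\xi)=\E e^{-\xi\cdot\Sigma_t\xi}$ satisfies
\begin{equation}\label{branch}
\psi(t+\tau,\xi)=\E\prod_{M\in\M_\tau}\psi(t,M\xi).
\end{equation}
Let $g(r)=(1+r^{-\delta})^{-2/\delta}\le\min\{1,r^2\}$. The function $y\mapsto\log g(e^y)$ has first derivative in $(0,2)$ and second derivative in $[-\delta/2,0]$. So for each $r>0$ there is $p\in(0,2)$ such that
\begin{equation}\label{slow}
y^pe^{-\delta(\log y)^2}\le g(ry)/g(r)\le y^p\qquad(y>0).
\end{equation}
We prove by induction that
\begin{equation}\label{sub}
1-\psi(jL,\xi)\ge\delta g(e^{\beta'jL}|\xi|),\qquad j=0,1,\dots
\end{equation}
For $j=0$ this holds because $1-e^{-r^2}\ge\frac12\min\{1,r^2\}$. For the induction step, note that $1-\prod_{i\le m}(1-x_i)\ge(1-\delta)^m\sum_{i\le m} x_i$ when $0\le x_i\le\delta$. With $r=e^{\beta'jL}|\xi|$, we obtain from \eqref{branch}, \eqref{slow} and \eqref{Dini}
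\[
1-\psi((j+1)L,\xi)\ge\delta g(r)e^{p\beta'L}\ge\delta g(e^{\beta'L}r).
\]

Now fix a large $L_1$. For $t\ge L_1$ write $t=jL+\tau$ with $\tau\in[L_1,L_1+L]$. By \eqref{branch} and \eqref{sub},
\[
\psi(t,\xi)\le\E(1-\delta g(1))^{\#\M_{L_1}}+\PP\Big(\min_{M\in\M_\tau}|M\xi|<e^{-\beta'jL}\Big).
\]
The first term is small when $L_1$ is large. For fixed $L_1$, the second tends to zero uniformly as $e^{\beta't}|\xi|\to\infty$. This is because $|M\xi|/|\xi|$ is at least $e^{-\alpha\tau}$ times a product of factors $\sqrt\vartheta$ or $\sqrt{1-\vartheta}$, whose joint law does not depend on $\xi$. For $t\le L_1$ we use \eqref{crude}. Thus $\psi(t,\xi)\to0$ uniformly as $e^{\beta't}|\xi|\to\infty$, which implies (i).

\step{Step 3. The smallest eigenvalue.}
Fix $\beta''\in(\beta',\beta)$. Let $d_j(\Sigma)$ be the product of the $j$ largest eigenvalues of $\Sigma$, with $d_0=1$. Write \eqref{jump} as $\Sigma'=P_+^T(\Sigma+B^T\Sigma_*B)P_+$ with $B=P_-P_+^{-1}$. Let $n$ be the $(j+1)$st unit eigenvector of $\Sigma$. Compressing $\Sigma+B^T\Sigma_*B$ to the span of the first $j+1$ eigenvectors and taking the determinant, we find
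\[
d_{j+1}(\Sigma')\ge\|P_+^{-1}\|^{-6}\,d_j(\Sigma)\,(Bn)\cdot\Sigma_*(Bn),\qquad j=0,1,2.
\]
Here $|Bn|>0$ almost surely, with a law independent of $n$. By (i), a jump at time $\tau$ therefore gives $d_{j+1}(\Sigma')\ge C^{-1}e^{2\beta''\tau}d_j(\Sigma)$ with conditional probability at least $0.99$.

Choose $L_2$ so that, with probability at least $0.99$, the tagged process jumps three or more times in an interval of length $L_2$. Using the last three jumps before $t\ge L_2$, we get $\det\Sigma_t\ge C^{-1}e^{6\beta''t}$ with probability at least $0.9$. By \eqref{mp} and Markov's inequality, $\|\Sigma_t\|\le C_\eps e^{2(\beta+\eps)t}$ with probability at least $0.9$. On both events the smallest eigenvalue is at least $C_\eps^{-1}e^{(6\beta''-4\beta-4\eps)t}$. Take $\beta''$ close to $\beta$ and $\eps$ small, and use \eqref{crude} for $t\le L_2$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem-G}
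Let $0<\beta'<\beta$.
\begin{enumerate}
\item[\rm(i)] $\gamma(t,\xi):=|\varphi(t,\xi)|+\E[|\varphi(t,\xi^+)|+|\varphi(t,\xi^-)|]$ tends to zero, uniformly in $t$, as $e^{\beta't}|\xi|\to\infty$.
\item[\rm(ii)] $G(t)=G^\sharp+G^\flat$ with $G^\sharp,G^\flat\ge0$, $\int G^\flat dv\le1/4$ and $|\widehat{G^\sharp}(\xi)|\le C\br{e^{\beta't}\xi}^{-4}$.
\item[\rm(iii)] $\|(1+e^{-\lambda(p)t}|v|^p)\partial^aG(t)\|_{L^1}\lesssim1$ for every $a$ and $0<p\le2$.
\item[\rm(iv)] $|1-\varphi(t,\xi)|\lesssim|e^{\beta t}\xi|^p$ for $0\le p\le q$, and $|\varphi|_{q,t}+|\xi\otimes\nabla_\xi\varphi|_{q,t}\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1. Conditional bounds.}
For every $j\ge1$ there is $\delta_j>0$ with $|\hat G_0(\xi)|\le(1+\delta_j|\xi|^2)^{-j}$. Indeed, $|\hat G_0|$ has a nondegenerate maximum at $0$, is less than one elsewhere, and decays rapidly. For $v=\sum M^Tv_M$ it follows that
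\begin{equation}\label{cond}
\big|\E[e^{-i\xi\cdot v}\mid\M_t]\big|\le(1+\delta_j\,\xi\cdot\Sigma_t\xi)^{-j},\qquad \E[|v|^m\mid\M_t]\le C_m\|\Sigma_t\|^{m/2}\quad(m>0).
\end{equation}
The second bound is the Marcinkiewicz--Zygmund inequality for independent centered variables. Now (i) follows from Lemma~\ref{lem-spread}(i) and \eqref{split}. For (ii), let $G^\sharp$ be the law of $v$ restricted to the event in Lemma~\ref{lem-spread}(ii). We also get $\int|v|^pG\le Cm_p(t)$ for $p\le2$. This gives (iii) for $a=0$. Since $G$ has mean zero, it also gives the bounds on $1-\varphi$ and $|\varphi|_{q,t}$.

\step{Step 2. Derivatives.}
Let $y_j(t)=\sup_\xi\br\xi^j|\varphi|$, which is locally bounded by \eqref{cond} and \eqref{crude}. One of $|\xi^\pm|$ is at least $|\xi|/2$, so $\br\xi^j|\Phi|\le2^j\gamma y_j$. By (i) and $|\Phi|\le1$, we have $\br\xi^j|\Phi|\le\delta y_j+C_{j,\delta}$ for any $\delta>0$. Thus
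\[
y_j(t)\le C_j+\int_0^te^{-(t-\tau)}(1+\alpha(t-\tau))^j(\delta y_j(\tau)+C_{j,\delta})\,d\tau,
\]
and $y_j$ is bounded. Hence $G(t)$ is bounded in every $H^j$. Together with \eqref{cond} and \eqref{crude}, this gives
\[
\|\br v^2\partial^aG\|_{L^1}\le C\|\br v^4\partial^aG\|_{L^2}\le C_a\|\br v^8G\|_{L^2}^{1/2}\|G\|_{H^{2|a|}}^{1/2}\le C_ae^{4\alpha t}.
\]
The exponent does not depend on $a$. Interpolating, in the norm of (iii), between order zero and an arbitrarily high order proves (iii).

\step{Step 3. The strain term.}
By Duhamel's formula it suffices to show that $|\xi\otimes\nabla\Phi|_{q,t}\lesssim1$. We have $\Phi=\iint G(v)G(v_*)\chi\,dvdv_*$, where $\chi(\xi)=\int b\,e^{-i\xi\cdot v'}d\sigma$. Let $R=|v|+|v_*|$. Since $b$ is Lipschitz, one integration by parts in the polar angle about $\xi$ gives $|\nabla^j\chi|\le CR^j/(1+|v-v_*||\xi|)$ for $j\le3$. Therefore
\[
\|\xi\otimes\nabla\chi\|_\infty\le\frac{CR}{|v-v_*|},\qquad[\xi\otimes\nabla\chi]_q\le\frac{CR^{1+q}}{|v-v_*|}.
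\]
Condition on the two families that generate $v$ and $v_*$, and let $S=\Sigma+\Sigma_*$. By \eqref{cond}, $y=S^{-1/2}(v-v_*)$ and its one-dimensional marginals have uniformly bounded densities. Let $y_1$ be its component along the top eigenvector of $S$. By \eqref{crude}, for $0<\theta<1$,
\[
|v-v_*|\ge\|S\|^{1/2}e^{-2\alpha\theta t}|y_1|^{1-\theta}|y|^\theta .
\]
The variable $|y_1|^{\theta-1}|y|^{-\theta}$ has a bounded moment of order $1+\theta$. By H\"older's inequality and \eqref{cond}, the conditional expectation of $R^{1+p}/|v-v_*|$ is at most $C_\theta e^{2\alpha\theta t}\|S\|^{p/2}$ for $p\in\{0,q\}$. Since $\E\|S\|^{q/2}\le2m_q(t)$ and $\theta$ is arbitrary, the proof is complete.
\end{proof}

\section{Linear Estimates}\label{sec4}

In this section $\kappa\in\R$ is arbitrary. Let $k(t)\ne0$ solve $\dot k=-A^Tk$, so that $|k(\tau)|\le(1+\alpha|t-\tau|)|k(t)|$. When $\N=0$, the function $u(t,\xi)=\hat h(t,k(t),\xi)$ solves
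\begin{equation}\label{lin}
(\D-k\cdot\nabla_\xi)u=\K u-u(t,0)\Big(1+\kappa\frac{k\cdot\xi}{|k|^2}\Big)\varphi,\qquad u(s)=f,
\end{equation}
where $\K u=\E[u(\xi^+)\varphi(\xi^-)+\varphi(\xi^+)u(\xi^-)]$. The characteristic through $(t,\xi)$ is the straight line
\begin{equation}\label{char}
\xi(\tau)=e^{-(t-\tau)A^T}\xi+(t-\tau)k(t).
\end{equation}
We measure $u$ in the norm
\[
\|u\|_k=\sup_\xi\frac{|u(\xi)|}{1+|\xi|/|k|}.
\]
The right side of \eqref{lin} is at most $C\gamma(t,\xi)(1+|\xi|/|k|)\|u\|_k$. So \eqref{lin} is uniquely solvable in this norm, and
\begin{equation}\label{mild}
\frac{|u(t,\xi)|}{1+|\xi|/|k(t)|}\le C\br{t-s}^2e^{-(t-s)}\|u(s)\|_{k(s)}+C\int_s^t\br{t-\tau}^2e^{-(t-\tau)}\gamma(\tau,\xi(\tau))\|u(\tau)\|_{k(\tau)}d\tau .
\end{equation}
Since $\gamma\le3$, we have, uniformly in $k$,
\begin{equation}\label{rough}
\|u(t)\|_{k(t)}\le Ce^{C(t-s)}\|u(s)\|_{k(s)}.
\end{equation}

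\subsection{Zero-Frequency Estimates}

Two problems appear in the limit $k\to0$: the homogeneous linearized equation and the cold plasma equations.

\begin{lemma}\label{lem-zero}
Let $0<p<q$ and $p\ne1$. The bounded solution of $\D r=\K r-r(t,0)\varphi$, $r(s)=f$, satisfies
\[
\|r(t)\|_\infty\lesssim e^{(\lambda(p)-p\beta)(t-s)}|f|_{p,s}.
\]
\end{lemma}

\begin{proof}
Normalize $|f|_{p,s}=1$. Evaluating at $\xi=0$ shows that $r(t,0)=f(0)$. Let $j(s)$ be the vector in Lemma~\ref{lem-Zyg}(iii), let $\dot j=-Aj$, and set $z=r-(f(0)+j\cdot\xi)\varphi$. Since $\K\varphi=2\Phi$ and $\K(\xi\varphi)=\xi\Phi$,
\[
\D z=\K z+f(0)(\Phi-\varphi).
\]
Lemma~\ref{lem-Zyg}(iii) and Lemma~\ref{lem-G}(iv), the latter with exponent $p$ and, if $p>1$, also $p-1$, give
\[
|z(s,\xi)|\lesssim|e^{\beta s}\xi|^p,\qquad|(\Phi-\varphi)(t,\xi)|\lesssim|e^{\beta t}\xi|^p .
\]
As $|\varphi|\le1$, Lemma~\ref{lem-comp} applies to $|z|$. Using $\lambda(p)\ge p\beta$, we obtain
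\[
|r(t,\xi)|\lesssim e^{(\lambda(p)-p\beta)(t-s)}\br{e^{\beta t}\xi}^2 .
\]
By Lemma~\ref{lem-G}(i) and $|\xi^\pm|\le|\xi|$, for any $\beta'<\beta$,
\[
\|\K r(t)\|_\infty\le\tfrac12\|r(t)\|_\infty+2\sup\{|r(t,\xi)|:\ |\xi|\le C_{\beta'}e^{-\beta't}\}.
\]
Insert this in Duhamel's formula and absorb the first term. Since $\beta'<\beta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-cold}
Let $\varrho(t)\in\mathbb C$ and $U(t)\in\mathbb C^3$ solve
\begin{equation}\label{cold}
\dot\varrho=k\cdot U+g,\qquad\dot U+AU=-\kappa\frac k{|k|^2}(\varrho+g),\qquad U(s)=0.
\end{equation}
Then
\[
|\varrho(t)|+|k(t)||U(t)|\lesssim e^{\omega(t-s)}|\varrho(s)|+\int_s^te^{\omega(t-\tau)}|g(\tau)|\,d\tau.
\]
The solution $\varrho^c$ with $g=0$ and $\varrho^c(s)=1$ satisfies
\begin{equation}\label{cos}
|\varrho^c(t)-\cos(\sqrt\kappa(t-s))|\lesssim e^{\omega(t-s)}|k_1|/|k(t)| .
\end{equation}
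\end{lemma}

\begin{proof}
Since $A^2=0$, the variables $y_1=k\cdot U$ and $y_2=k\cdot AU$ satisfy
\[
\dot\varrho=y_1+g,\qquad\dot y_1=-2y_2-\kappa(\varrho+g),\qquad\dot y_2=\kappa(\varrho+g)\frac d{dt}\log|k| .
\]
For $\kappa=0$ this system is nilpotent. For $\kappa\ne0$ its constant-coefficient part has the distinct eigenvalues $0$ and $\pm\sqrt{-\kappa}$. As $|k|^2$ is convex in $t$, the total variation of $\log|k|$ on $[0,T]$ is at most $2\log(1+\alpha T)$. By Gr\"onwall's inequality the propagator is $O((1+T)^Ce^{\omega(t-s)})$. This bounds $\varrho$, and integrating \eqref{cold} bounds $U$. Finally, $k_1$ is constant and $\ddot\varrho^c+\kappa\varrho^c=-2\alpha k_1U_2$, which gives \eqref{cos}.
\end{proof}

\subsection{Nonzero-Frequency Estimates}

\begin{lemma}\label{lem-low}
Fix $\theta\in(0,1)$. If $0\le s\le t_1\le T$ and $|k(T)|e^{\beta t_1}\le e^{-\theta T}$, the solution of \eqref{lin} satisfies
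\begin{align}
\|u(t_1)\|_{k(t_1)}&\lesssim e^{\omega(t_1-s)}|f|_{q,s},\label{low1}\\
|u(t_1,0)-f(0)\varrho^c(t_1)|&\lesssim e^{\omega(t_1-s)-q\theta T/2}|f|_{q,s}.\label{low2}
\end{align}
\end{lemma}

\begin{proof}
\step{Step 1. Removal of the Coulomb singularity.}
Write $u=(U\cdot\xi)\varphi+r$, where $U(s)=0$, $r(s)=f$ and
\begin{equation}\label{rU}
\left\{\begin{aligned}
&\dot U+AU=-\kappa k|k|^{-2}r(t,0),\\
&(\D-k\cdot\nabla_\xi)r=\mathcal S:=\K r-r(t,0)\varphi+(k\cdot U)\varphi+(U\cdot\xi)\,k\cdot\nabla_\xi\varphi .
\end{aligned}\right.
\end{equation}
By Lemmas~\ref{lem-Zyg}(ii) and \ref{lem-G}(iv), the operator $\K$ has norm $\lesssim1$ for $|\cdot|_{p,t}$ when $p\le q$, and
\[
|\mathcal S|_{q,t}\lesssim|r|_{q,t}+|k||U| .
\]
Translations preserve these norms. So \eqref{rU} can be solved by iteration in the norm $|r|_{q,t}+|k||U|$, with bounds that are uniform in $k$ on bounded time intervals.

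Normalize $|f|_{q,s}=1$. Fix $\nu>\omega$, and then fix $p<q$, $p\ne1$, with $\lambda(p)-p\beta\le\nu$. For a function $y\ge0$ on $[s,t_1]$ write $y^*=\sup e^{-\nu(t-s)}y(t)$, and set
\[
\Lambda=(|r|_{q,t}+|k||U|)^*\ge1 .
\]

\step{Step 2. The strong norm.}
Let $z(t,\zeta)=\|\Delta_\zeta^2r(t)\|_\infty$. The translation in \eqref{char} does not affect $z$. Apply Lemma~\ref{lem-Zyg}(ii) and Young's inequality to the products in $\K r$. For every $\delta>0$ we obtain
\[
\D z\le\E[z(\zeta^+)+z(\zeta^-)]+|\zeta|^q\Big(\delta[r]_q+C_\delta\big([\varphi]_q+[\xi\otimes\nabla\varphi]_q\big)\big(\|r\|_\infty+|k||U|\big)\Big).
\]
Since $\lambda(q)=q\beta$, Lemma~\ref{lem-comp} gives
\begin{equation}\label{LY}
\Lambda\lesssim1+(\|r\|_\infty+|k||U|)^* .
\end{equation}

\step{Step 3. The transport error.}
Write $r=r_1+r_2$, where $\D r_1=\mathcal S$ and $r_1(s)=f$. The Duhamel formulas for $r$ and $r_1$ differ only by the translations $\zeta=(t-\tau)k(t)$, and $e^{\beta\tau}|\zeta|\lesssim e^{-\theta T}$. For such $\zeta$, Lemma~\ref{lem-Zyg}(i) and interpolation give
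\[
\|g(\cdot+\zeta)-g\|_\infty\lesssim e^{-q\theta T/2}|g|_{q,\tau},\qquad|g(\cdot+\zeta)-g|_{p,\tau}\lesssim e^{-(q-p)\theta T/2}|g|_{q,\tau}.
\]
We apply this to $g=f$ and $g=\mathcal S(\tau)$, and obtain
\begin{equation}\label{err}
(\|r_2\|_\infty)^*\lesssim e^{-q\theta T/2}\Lambda,\qquad(|r_2|_{p,t})^*\lesssim e^{-(q-p)\theta T/2}\Lambda .
\end{equation}

\step{Step 4. The weak norm.}
We have $\mathcal S(t,0)=r(t,0)+k\cdot U$. Hence $(r_1(t,0),U)$ solves \eqref{cold} with $g=r_2(t,0)$, and $(|k||U|)^*\lesssim1+(\|r_2\|_\infty)^*$. Moreover,
\[
\big|\D r_1-\K r_1+r_1(t,0)\varphi\big|_{p,t}\lesssim|r_2|_{p,t}+|k||U| .
\]
Lemma~\ref{lem-zero} and Duhamel's principle give $(\|r_1\|_\infty)^*\lesssim1+(|r_2|_{p,t})^*$. Combining these bounds with \eqref{LY} and \eqref{err}, we find
\[
\Lambda\lesssim1+e^{-(q-p)\theta T/2}\Lambda .
\]
The last term is absorbed for large $T$, and bounded $T$ is covered by Step 1. So $\Lambda\lesssim1$. Since $\|u\|_k\le\|r\|_\infty+|k||U|$ and $\nu>\omega$ is arbitrary, \eqref{low1} follows. For \eqref{low2}, apply Lemma~\ref{lem-cold} to $r_1(t,0)-f(0)\varrho^c$ and use the first bound in \eqref{err}.
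\end{proof}

\begin{proposition}\label{prop-lin}
Let $0\le s\le T$ and $k=k(T)$. For $|k|\le1$ put $t_k=\min\{T,\beta^{-1}\log(1/|k|)\}$. The solution of \eqref{lin} satisfies
\[
\|u(T)\|_k\lesssim e^{-(T-s)}\|f\|_\infty+\mathbf 1_{\{|k|\le1\}}e^{(1+\omega)t_k-T}|f|_{q,s}.
\]
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$. By \eqref{rough} we may assume that $T$ is large. Let $t_1\le t_2$ be the points of $[s,T]$ nearest to $\beta^{-1}(\log(1/|k|)\mp\theta T)$.

Suppose that $t_2<T$. Then $|k|e^{\beta\tau}\ge e^{\theta T}$ for $\tau\ge t_2$. Let $\mathcal B$ be the ball $|\xi|\le e^{-\theta T/2}|k|$. By Lemma~\ref{lem-G}(i) with $\beta-\beta'<\theta/4$, the supremum of $\gamma(\tau,\xi)$ over $\tau\in[t_2,T]$ and $\xi\notin\mathcal B$ tends to zero as $T\to\infty$, uniformly in $k$.

A characteristic \eqref{char} has the constant velocity $A^T\xi(\tau)-k(\tau)$. If it meets $\mathcal B$, its speed is at least $|k|((1+\alpha T)^{-1}-\alpha e^{-\theta T/2})$. So it stays in $\mathcal B$ for a time at most $CTe^{-\theta T/2}$. It follows that
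\[
\int_{t_2}^t\br{t-\tau}^2e^{-\theta(t-\tau)}\gamma(\tau,\xi(\tau))\,d\tau\to0\qquad(T\to\infty),
\]
uniformly in $t\in[t_2,T]$, $\xi$ and $k$. Multiply \eqref{mild}, started at $t_2$, by $e^{(1-\theta)(t-t_2)}$ and absorb the integral. We get
\[
\|u(T)\|_k\le C_\theta e^{-(1-\theta)(T-t_2)}\|u(t_2)\|_{k(t_2)} ,
\]
which is trivial if $t_2=T$.

Since $t_2-t_1\le2\theta T/\beta$, estimate \eqref{rough} now gives
\[
\|u(T)\|_k\le C_\theta e^{C\theta T}e^{-(T-t_1)}\|u(t_1)\|_{k(t_1)},
\]
with $C$ independent of $\theta$. If $t_1=s$, we obtain the first term of the claim. Otherwise $|k|\le1$, $t_1\le t_k$, and \eqref{low1} gives the second term. As $\theta$ is arbitrary, the proof is complete.
\end{proof}

\section{Nonlinear Estimates}\label{sec5}

Assume now that $\omega<\beta/2$ and $0<c<c_0$. Set
\[
\eta=\frac{qc}{20},\quad\ell=e^{-\eta t},\quad w=1+e^{-\lambda(q)t}|v|^q+e^{-\lambda(2)t}|v|^2,\quad\tilde w=1+e^{-(\lambda(2)+1)t}|v|^2 .
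\]
Note that $10\eta\le c<1$. Our basic norm is
\[
\|f\|=\int_{\R^3}\|f(\cdot,v)\|_{L^2_x}\,dv .
\]
It suits the collision operator at all velocity scales, but the term $E\cdot\nabla_v$ loses a derivative in it. At the top order we therefore use
\[
\tn f=\int\tilde w(v)\Big(\int\ell^{-3}\Big\langle\frac{v-v_*}\ell\Big\rangle^{-12}\|f(\cdot,v_*)\|_{L^2_x}^2\,dv_*\Big)^{1/2}dv .
\]
We write $\tn f_\infty$ for the same norm with $L_x^\infty$ in place of $L^2_x$. Define
\begin{align*}
Y_j&=\|E\|_{L^2}+\Big\|\sup_\xi\br{(k,\xi)}^j|\hat h|\Big\|_{L^2_k},& Z_j&=\sum_{|a|\le j}\|\partial^ah\|,\\
X_j&=\|E\|_{L^2}+\sum_{|a|\le j}\tn{\partial^ah},&W_j&=\sum_{|a|\le j}\|w\,\partial^ah\| .
\end{align*}

\begin{lemma}\label{lem-norm}
The following hold, with constants $C$ independent of $t$.
\begin{enumerate}
\item[\rm(i)] $C^{-1}\|\tilde wf\|\le\tn f\le C\sum_{|a|\le3}\ell^{|a|}\|\tilde w\,\partial_v^af\|$. Moreover, $\tn G_\infty\le C$ and $\tn{\partial^aG}_\infty\lesssim1$.
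\item[\rm(ii)] $\tn{Q(f,g)}+\tn{Q(g,f)}\le C\tn f\,\tn g_\infty$, and likewise for $Q_+$.
\item[\rm(iii)] If $(\T+E\cdot\nabla_v)f=S$, then $\frac d{dt}\tn f\le C(1+\ell^{-1}\|E\|_\infty)\tn f+\tn S$.
\item[\rm(iv)] $X_j\le C_mX_i^{\frac{m-j}{m-i}}X_m^{\frac{j-i}{m-i}}$ for $i<j<m$, and likewise for $Y,Z,W$. For $Y$ we allow $i=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tile $\R^3_v$ by cubes $\mathsf Q$ of side $\ell$ and center $v_{\mathsf Q}$. Since $\tilde w(v)\le2\tilde w(v_*)\br{v-v_*}^2$, the norm $\tn f$ is uniformly equivalent to
\[
\sum_{\mathsf Q}\tilde w(v_{\mathsf Q})\,\ell^{3/2}\|f\|_{L^2(\mathsf Q;L^2_x)},
\]
and similarly for $\tn f_\infty$. The inequalities in (i) follow from the Cauchy--Schwarz inequality and from the embedding $W^{3,1}\subset L^\infty$ on each cube. The bounds on $G$ then follow from Lemma~\ref{lem-G}(iii). Here $\int\tilde wG\le C$, and the factors $\ell^{|a|}$ absorb the subexponential growth of the derivatives.

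For the gain term in (ii), it suffices to take $f$ and $g$ supported in one cube each, and to fix $O$. The map \eqref{orth} preserves the $L^2$ norm of $f\otimes g$ and the diameter of its support. Integration in $v_*'$ therefore gives a function supported in a bounded number of cubes, with $L^2_{x,v}$ norm at most $C\ell^{3/2}\|f\|_{L^2_{x,v}}\|g\|_{L^2_vL^\infty_x}$. Since $\tilde w(v')\le\tilde w(v)\tilde w(v_*)$, the bound follows. The loss term is bounded by (i).

For (iii), let $n_f(t,v)^2$ be the inner integral in $\tn f$. The kernel $\chi(y)=\br y^{-12}$ satisfies $\br y|\nabla\chi|\le C\chi$. Multiply the equation by $f$ times this kernel and integrate by parts. This gives
\[
(\partial_t-Av\cdot\nabla_v)n_f^2\le C(1+\ell^{-1}\|E\|_\infty)n_f^2+2n_fn_S .
\]
Divide by $2n_f$ and integrate against $\tilde w$, using $(\partial_t-Av\cdot\nabla_v)\tilde w\le C\tilde w$.

For $Y$, (iv) is H\"older's inequality. In the other norms, translations of length at most one are uniformly bounded, so the usual proof by mollification applies.
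\end{proof}

Let $N\ge6$, and let $h$ be a solution on $[0,T]$ given by Lemma~\ref{lem-local}. We make the a priori assumption
\begin{equation}\label{apriori}
\mathfrak H(T):=\sup_{0\le t\le T}\Big(e^{ct}Y_3+e^{3\eta t}Z_5+e^{-\eta t}W_5+e^{-(C_0+1)t}X_N\Big)\le\delta_0 .
\end{equation}
The constant $C_0$ is fixed in Lemma~\ref{lem-X} and does not depend on $N$. Put $\eps_1=\mathfrak I_0+\delta_0^2$. Sobolev embedding gives $\mathfrak H(0)\le C\mathfrak I_0$, where for $E$ we use $L^1\cap L^2\subset\dot H^{-1}(\R^3)$.

By Lemma~\ref{lem-norm}(i) and $\tilde w\le1+e^{-t}w$,
\begin{equation}\label{X2}
\|E\|_\infty+X_2\le C(Y_3+Z_5+e^{-t}W_5)\le C\delta_0e^{-3\eta t},\qquad Y_N+Z_N+W_N\le Ce^{(\lambda(2)+1)t}X_N .
\end{equation}
Since $w(v')\le w(v)+w(v_*)$ and $H^2_x\subset L_x^\infty$, the nonlinear term satisfies
\begin{equation}\label{Nstrong}
\begin{aligned}
\|w\N\|_{L^1_{x,v}}+\|w\N\|&\le C(Z_2+Y_3)W_1\le C\delta_0^2e^{-2\eta t},\\
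\|\N\|&\le C(Z_2+Y_3)Z_1\le C\delta_0^2e^{-6\eta t}.
\end{aligned}
\end{equation}
With $y(k)=\sup_\xi\br\xi|\hat h|$ we have $\sup_\xi|\hat\N|\le C(y+|\hat E|)*y$ and $\|y\|_{L^1\cap L^2}\le CY_3$. Hence
\begin{equation}\label{Nweak}
\Big\|\sup_\xi|\hat\N|\Big\|_{L^2_k\cap L^\infty_k}\le C\delta_0^2e^{-2ct}.
\end{equation}

\begin{lemma}\label{lem-Y}
Under \eqref{apriori}, $Y_{-1}(t)\lesssim\eps_1e^{-c_1t}$, where $c_1=\min\{c_0,2c\}>c$.
\end{lemma}

\begin{proof}
We have $Y_{-1}\le C\big\|(1+|k|^{-1})\|\hat h(t,k,\cdot)\|_k\big\|_{L^2_k}$. Apply Duhamel's principle and Proposition~\ref{prop-lin} with final time $t$. The map $k(t)\mapsto k(s)$ preserves volume, $|k|^{-1}$ is square integrable on the unit ball, and
\[
\int_{|k|\le1}e^{2(1+\omega)t_k-2t}\frac{dk}{|k|^2}=4\pi\beta\int_0^\infty e^{2(1+\omega)\min\{\tau,t\}-2t-\beta\tau}d\tau\lesssim e^{-2c_0t}.
\]
Also $|\hat\N(s,k,\cdot)|_{q,s}\le C\|w\N(s)\|_{L^1_{x,v}}$. By \eqref{Nstrong} and \eqref{Nweak},
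\[
Y_{-1}(t)\lesssim\mathfrak I_0e^{-c_0t}+\delta_0^2\int_0^t\big(e^{-(t-s)}e^{-2cs}+e^{-c_0t}e^{-2\eta s}\big)ds\lesssim\eps_1e^{-c_1t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-X}
There is $C_0>0$, independent of $N$, such that \eqref{apriori} with small $\delta_0$ implies $X_N(t)\le C\eps_1e^{(C_0+1)t}$. If $N$ is large enough, it also implies $Y_3(t)\le C\eps_1e^{-ct}$.
\end{lemma}

\begin{proof}
Apply $\partial^a$, $|a|\le N$, to
\[
(\T+E\cdot\nabla_v)h=Q(h,G)+Q(G,h)+Q(h,h)-E\cdot\nabla_vG,
\]
and use Lemma~\ref{lem-norm}(iii). By \eqref{X2}, $\|E\|_\infty\le\ell$ when $\delta_0$ is small.

Give $\partial_{x_1},\partial_{x_2},\partial_{x_3},\partial_{v_1},\partial_{v_2},\partial_{v_3}$ the weights $1,2,1,3,4,3$. Write $a'\prec a$ if $|a'|<|a|$, or if $|a'|=|a|$ and $a'$ has smaller total weight. The only nonzero commutators with $\T$ are
\[
[\partial_{x_2},\T]=\alpha\partial_{x_1},\qquad[\partial_{v_i},\T]=\partial_{x_i}-\alpha\delta_{i2}\partial_{v_1}.
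\]
So $[\partial^a,\T]$ contains only derivatives $\partial^{a'}$ with $a'\prec a$.

The terms $Q(\partial^ah,G)+Q(G,\partial^ah)$ are bounded by $C\tn{\partial^ah}$, with $C$ independent of $a$. Every other linear term is a product of a derivative of $G$ with a derivative of $h$ of order less than $|a|$, or with a derivative of $E$ of order at most $|a|$. For the latter we use $\|E\|_{H^{j+1}}\le CX_j$.

Next consider $\partial^aQ(h,h)$ and $[\partial^a,E\cdot\nabla_v]h$. Put the factor with fewer derivatives in $L^\infty_x$. Each term is then bounded by $CX_iX_j$ with $i,j\le N$ and $i+j\le N+2$. By Lemma~\ref{lem-norm}(iv) this is at most $CX_2X_N$. Altogether, with $C_0$ independent of $N$,
\[
\frac d{dt}\tn{\partial^ah}\le C_0\tn{\partial^ah}+C_{N,\eps}e^{\eps t}\Big(\|E\|_{L^2}+\sum_{a'\prec a}\tn{\partial^{a'}h}\Big)+C_N\delta_0^2e^{(C_0+1-3\eta)t}.
\]
By Lemma~\ref{lem-Y}, $\|E\|_{L^2}\le C\eps_1$. Induction along $\prec$ gives $\tn{\partial^ah}\lesssim\eps_1e^{(C_0+1-3\eta)t}$, which proves the first claim. For the second, use
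\[
Y_3\le CY_{-1}^{1-\frac4{N+1}}Y_N^{\frac4{N+1}},
\]
together with \eqref{X2} and $c_1>c$.
\end{proof}

\begin{lemma}\label{lem-Z}
Under \eqref{apriori}, with $N$ and $\delta_0$ as in Lemma~\ref{lem-X}, we have $Z_0(t)\lesssim\eps_1e^{-5\eta t}$ and $W_0(t)\lesssim\eps_1$.
\end{lemma}

\begin{proof}
Let $\bar h(t,v)=\|h(t,\cdot,v)\|_{L^2_x}$. By \eqref{pert},
\begin{equation}\label{hbar}
(\partial_t-Av\cdot\nabla_v+1)\bar h\le\|Kh\|_{L^2_x}+CY_0(G+|\nabla G|)+\|\N\|_{L^2_x},\qquad\|Kh\|_{L^2_x}\le K\bar h .
\end{equation}

\step{Step 1. Moments.}
For $p\in\{q,2\}$ let $z(t,\xi)=\int|\xi\cdot v|^p\bar h\,dv$, so that $\bar z$ is comparable to $\int|v|^p\bar h\,dv$. Since $\xi\cdot v'=\xi^+\cdot v+\xi^-\cdot v_*$, for every $\delta>0$,
\[
\int|\xi\cdot v|^pK\bar h\,dv\le(1+\delta)\E[z(\xi^+)+z(\xi^-)]+C_\delta|\xi|^pZ_0\int|v|^pG\,dv .
\]
Lemma~\ref{lem-comp}, Lemma~\ref{lem-G}(iii), Lemma~\ref{lem-X} and \eqref{Nstrong} now give
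\begin{equation}\label{W0}
W_0(t)\lesssim\eps_1+\sup_{\tau\le t}Z_0(\tau).
\end{equation}

\step{Step 2. Smoothing of the gain term.}
Split $K=K^\sharp+K^\flat$ according to Lemma~\ref{lem-G}(ii). Then $\|K^\flat h\|\le Z_0/2$. Since $\vartheta$ has a bounded density,
\[
|\widehat{K^\sharp h}(k,\xi)|\le C\sup_{\xi'}|\hat h(k,\xi')|\sum_\pm\E\br{e^{\beta't}\xi^\pm}^{-4}\le C\br{e^{\beta't}\xi}^{-2}\sup_{\xi'}|\hat h(k,\xi')| .
\]
By Plancherel's theorem, $\|K^\sharp h\|_{L^2_{x,v}}\le Ce^{-3\beta't/2}Y_0$. We use this and the Cauchy--Schwarz inequality on $|v|\le e^{(\beta+c/4)t}$, and the $q$th moment of $K\bar h$ on the complement. As $qc/4=5\eta$ and $\beta'<\beta$ is arbitrary,
\[
\|Kh\|\le\tfrac12Z_0+C_\eps e^{\eps t}\big(e^{3ct/8}Y_0+e^{-5\eta t}W_0\big).
\]

\step{Step 3. Conclusion.}
Integrate \eqref{hbar} in $v$ and use Gr\"onwall's inequality to absorb $Z_0/2$. Since $Y_0\le C\eps_1e^{-ct}$ and $5c/8\ge5\eta$, estimates \eqref{Nstrong} and \eqref{W0} give
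\[
Z_0(t)\le C\eps_1e^{-t/2}+C_\eps\int_0^te^{-(t-s)/2}e^{-(5\eta-\eps)s}\Big(\eps_1+\sup_{\tau\le s}Z_0(\tau)\Big)ds .
\]
Gr\"onwall's inequality yields $\sup Z_0\le C\eps_1$. Inserting this bound here and in \eqref{W0}, and using $5\eta<1/2$, we obtain both claims.
\end{proof}

\section{Global Existence and Large-Time Behavior}\label{sec6}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm1}]
Assume \eqref{apriori}. Interpolate between Lemma~\ref{lem-Z} and the bounds on $Z_N$ and $W_N$ given by \eqref{X2} and Lemma~\ref{lem-X}. The growth rate of the latter bounds does not depend on $N$. So we can fix $N$ so large that Lemma~\ref{lem-X} applies and
\[
Z_5(t)\le C\eps_1e^{-3\eta t},\qquad W_5(t)\le C\eps_1e^{\eta t}.
\]
Thus, for small $\delta_0$, assumption \eqref{apriori} implies $\mathfrak H(T)\le C_1(\mathfrak I_0+\delta_0^2)$, with $C_1$ independent of $T$. Enlarge $C_1$ so that $\mathfrak H(0)\le C_1\mathfrak I_0$, and take $\delta_0=4C_1\mathfrak I_0$. If $\eps_0$ is small, then \eqref{apriori} improves to $\mathfrak H(T)\le\delta_0/2$.

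By continuity and Lemma~\ref{lem-local}, the solution is global, unique and nonnegative, and $\mathfrak H\le2C_1\mathfrak I_0$ for all time. The left side of \eqref{est1} is at most $CY_3$, and that of \eqref{est2} is at most $CZ_2$. This proves the theorem with $c'=3\eta$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm2}]
Fix $\theta\in(0,1)$ and let
\[
\Omega_T=\{k:\ |k|\le e^{-(\beta+\theta)T},\ |k_1|\le e^{-\theta T}|k|\},\qquad\text{so that}\quad\int_{\Omega_T}\frac{dk}{|k|^2}=4\pi e^{-(\beta+2\theta)T}.
\]
The nonlinear term has zero mass, that is $\hat\N(s,k,0)=0$. Also $|\hat\N(s,k,\cdot)|_{q,s}$ is bounded, by \eqref{Nstrong}. For the linearized equation both facts are trivial. Duhamel's principle, \eqref{low2} with $t_1=T$, and \eqref{cos} give, for $k\in\Omega_T$,
\[
\big|\hat\rho(T,k)-\hat h_0(e^{TA^T}k,0)\cos(\sqrt\kappa\,T)\big|\lesssim e^{(\omega-q\theta/2)T}.
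\]
As $T\to\infty$, $\hat h_0(e^{TA^T}k,0)$ tends to $\iint h_0\ne0$, uniformly on $\Omega_T$. Choose $T\to\infty$ along a sequence on which $|\cos(\sqrt\kappa\,T)|\ge e^{\omega T}/2$. Then $|\hat\rho(T,k)|\ge C^{-1}e^{\omega T}$ on $\Omega_T$ for large $T$. Since $|\hat E|=|\kappa||\hat\rho|/|k|$,
\[
\|E(T)\|_{L^2}\ge C^{-1}e^{(\omega-\beta/2-\theta)T}.
\]
Letting $\theta\to0$ proves \eqref{lower}.
\end{proof}

\appendix

\section{Local Existence}\label{appA}

Let $\mathcal X^j$ be the space of functions $h$ for which the norm $X_j$, taken at $t=0$, is finite. The norms $X_j$ at different times are equivalent on bounded time intervals.

\begin{lemma}\label{lem-local}
Let $N\ge6$, $h_0\in\mathcal X^N$ and $G_0+h_0\ge0$. Then \eqref{pert} has a unique maximal solution $h\in C([0,T^*);\mathcal X^N)$. It satisfies $G+h\ge0$, and $X_N$ is unbounded if $T^*<\infty$.
\end{lemma}

\begin{proof}
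Start from $h^0=0$. Define $f^{j+1}=G+h^{j+1}$ by
\[
(\T+E^j\cdot\nabla_v+1+\rho^j)f^{j+1}=Q_+(f^j,f^j),\qquad h^{j+1}(0)=h_0 .
\]
Integration along characteristics shows that $f^{j+1}\ge0$. The perturbation and its density satisfy
\begin{align*}
(\T+E^j\cdot\nabla_v+1+\rho^j)h^{j+1}&=Kh^j+Q_+(h^j,h^j)-\rho^jG-E^j\cdot\nabla_vG,\\
(\partial_t+Ax\cdot\nabla_x)\rho^{j+1}+\operatorname{div}_x\int vh^{j+1}dv&=(1+\rho^j)(\rho^j-\rho^{j+1}).
\end{align*}
We estimate the first equation as in Lemma~\ref{lem-X}. If $\kappa\ne0$, we estimate the second in $\dot H^{-1}$, where the quadratic terms are controlled in $L^1\cap L^2$. This bounds $\|E^{j+1}\|_{L^2}$. On bounded time intervals we obtain
\[
\frac d{dt}X_N(h^{j+1})\le C\big(1+X_N(h^j)\big)\big(X_N(h^j)+X_N(h^{j+1})\big).
\]
So the sequence is bounded in $\mathcal X^N$ on an interval whose length depends only on $X_N(h_0)$. The same estimates at order zero give
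\[
X_0(h^{j+1}-h^j)(t)\le C\int_0^tX_0(h^j-h^{j-1})\,ds .
\]
Hence $h^j$ converges in $C_t\mathcal X^{N-1}$ to a solution $h\in L^\infty_t\mathcal X^N$ with $G+h\ge0$. The order-zero estimate also gives uniqueness.

For $|a|=N$, the function $\partial^ah$ solves a transport equation whose source is bounded in $\tn\cdot$. The flow of $\T+E\cdot\nabla_v$ is strongly continuous in this norm, by Lemma~\ref{lem-norm}(iii) and the density of $C_c^\infty$. So $h$ is continuous in $\mathcal X^N$. The construction can be restarted at any time, uniformly on bounded intervals, which gives the continuation criterion.
\end{proof}

\section{Proof of the Representation by Rotations}\label{appB}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem-rot}]
Under $b(n\cdot\sigma)d\sigma$, the variable $\vartheta=(1-n\cdot\sigma)/2$ has density $4\pi b(1-2\vartheta)$ on $[0,1]$. This density is nonincreasing, so it is a mixture of uniform densities on intervals $[0,S_0]$ with $0<S_0\le1$. The law of $On$ is invariant under rotations about $n$. It therefore suffices to realize each of these uniform laws.

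Let $O$ have angle $\psi$ and a uniformly distributed axis $m$, and put $S=\sin^2(\psi/2)$. Then
\[
\vartheta=\frac{1-n\cdot On}2=S\big(1-(m\cdot n)^2\big),
\]
where $|m\cdot n|$ is uniform on $[0,1]$. Given $S$, the density of $\vartheta$ is $1/(2\sqrt{S(S-\vartheta)})$ on $(0,S)$. Choose $S$ with density $\frac2{\pi S_0}\sqrt{S/(S_0-S)}$ on $(0,S_0)$. Then $\psi\in(0,\pi)$, and $\vartheta$ has density
\[
\frac1{\pi S_0}\int_\vartheta^{S_0}\frac{dS}{\sqrt{(S_0-S)(S-\vartheta)}}=\frac1{S_0}\qquad(0<\vartheta<S_0).\qedhere
\]
\end{proof}

\end{document}
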